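\documentclass[a4paper,twocolumn,floatfix,nofootinbib,prd]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\Ye}{Y_\mathrm{e}}
\newcommand{\Ys}{Y^{\star}}
\newcommand{\Xh}{X_\mathrm{h}}
\newcommand{\ZF}{Z_\mathrm{F}}
\newcommand{\xf}{x_\mathrm{fo}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Real}{\operatorname{Re}}
\newtheorem{result}{Result}

\begin{document}

\title{On the robustness of r-process nucleosynthesis in matter ejected
  from binary neutron star mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of merging neutron stars find that the r-process yields of
the dynamical ejecta hardly change with the equation of state (EOS) or
the stellar masses. This evidence comes from finite sets of models with
fixed nuclear input. Working in the waiting-point description of fission
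cycling, with a finite supply of neutrons, we derive bounds that are
uniform in the seed composition and in the distribution of the initial
electron fraction $\Ye$, and hence in the EOS and binary that produce
them. We obtain three results. First, the abundances of a fluid element
approach a universal pattern as a power $\Ye^{\gamma}$, and $\gamma$ can
be bounded without knowing the $\beta$-decay rates. For symmetric
fission and a cycle of $n$ elements,
$\gamma\ge\min\{1,[1-\cos(2\pi/n)]/(1-2^{-1/n})\}$. This is $0.57$ for
$n=50$ and is attained when all rates are equal. An asymptotically sharp
extension covers general fragment distributions. Second, every slowly
decaying deviation oscillates in $\ln\Ye$, so that integrating over the
ejecta suppresses it by an explicit factor. Finally, the exhaustion of
the neutrons leaves a residual of fixed shape, proportional to
$\langle\Ye^{2\gamma}\rangle$, which no averaging removes. In the slowest
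50-element cycle, leading-order deviations of $90\%$ in a single fluid
element with $\Ye=0.08$ fall to $5\%$ after integration over a moderately
broad distribution with that median.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The kilonova that followed GW170817 established binary neutron star (BNS)
mergers as a site of the rapid neutron-capture process (r-process; see
Ref.~\cite{Cowan2021} for a review). A striking property of this process
is that its products between the second and third abundance peaks appear
in similar proportions in the Sun and in very old stars. A recent
analysis finds that the ratios of third-peak elements to europium vary by
no more than a factor of about three in most enrichment events
\cite{Roederer2026}.

Merger simulations show a similar regularity
\cite{Goriely2011,Korobkin2012,Mendoza2015}. In particular, Bovard et
al.~\cite{Bovard2017} evolved twelve binaries with three equations of
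state (EOSs) in full general relativity. Although the electron fraction
$\Ye$ of their ejecta ranges from about $0.04$ to $0.4$, the
mass-integrated heavy-element yields are nearly the same in all models
but one, which collapses promptly and ejects almost no mass. Individual
fluid elements are much less regular. Their yields oscillate as $\Ye$ is
lowered \cite{Beun2008,Lippuner2015,Holmbeck2019}, and a survey of
$120\,000$ trajectories has mapped the conditions under which they are
robust \cite{Kuske2025}.

The usual explanation is fission cycling, which drives the abundances
towards a steady pattern \cite{Seeger1965,Beun2008}. The work closest to
ours is that of Xiong and Mart\'inez-Pinedo \cite{Xiong2026}. They
identify this pattern with the dominant eigenvector of the network
matrix, relate the other eigenvalues to relaxation times, and compare the
numerical eigenvector with full network calculations. Such calculations
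need rates for nuclei that have mostly never been produced. To our
knowledge, there is no bound on the speed of convergence that is
independent of these rates, and no error bound for the mass-integrated
yields.

In this work, we derive both within the waiting-point approximation. We
prove a sharp lower bound on the power of $\Ye$ with which the initial
conditions are forgotten. We then bound the deviation of the
mass-integrated abundances from the steady pattern, and compute the part
of it that survives averaging. The work is analytic throughout, and all
numbers are evaluations of closed formulas.

Several ingredients are borrowed. The spectrum of a growth cycle with
equal rates is classical in cell kinetics \cite{Kendall1948}, as is the
link between the spread of cycle times and the loss of synchrony
\cite{Chiorino2001}. For equal rates, a threshold at about 57 stages,
which we also meet below, is known for branching processes
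\cite{Olaye2024}. Locating eigenvalues by adding phases around a cycle
goes back to Dmitriev and Dynkin \cite{Dmitriev1946}, and has been
combined with convexity for Markov cycles in
Refs.~\cite{Kolchinsky2024,Verbeken2026,Xu2026}. That superposing neutron
exposures smooths the yields is also an old idea
\cite{Seeger1965,Kratz1993}. What we add are bounds relative to the
growth rate that hold for all decay rates and for branching fission
channels, and their consequences for ejecta that run out of neutrons.

Sections~\ref{sec:setup} and \ref{sec:methods} introduce the network and
our methods. Section~\ref{sec:relax} bounds the relaxation of the fission
cycle, and Sec.~\ref{sec:yields} turns these bounds into statements about
the yields. Section~\ref{sec:example} evaluates them for the slowest
cycle, and Sec.~\ref{sec:conclusions} concludes. Two appendices deal with
time-dependent conditions and with sharpness.

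Throughout, $\Ye$ is the initial electron fraction, a dot between vectors
denotes a sum over elements, and $\langle\cdot\rangle$ is an average over
the ejected mass.

\section{Physical setup and initial data}
\label{sec:setup}

We follow a fluid element, or tracer, from the end of charged-particle
reactions. Let $Y_Z$ be the abundance per baryon of the heavy element
$Z\le Z_{\max}$, summed over isotopes. Neutron captures and
photodisintegrations do not change $Z$. A nucleus leaves element $Z$ at a
mean rate $1/\tau_Z$, by fission with probability $b_Z$ and otherwise by
$\beta$ decay. Hence
\begin{equation}
  \frac{\dd Y_Z}{\dd t}
  =(1-b_{Z-1})\frac{Y_{Z-1}}{\tau_{Z-1}}-\frac{Y_Z}{\tau_Z}
  +\sum_{Z'}\nu_{ZZ'}\,b_{Z'}\frac{Y_{Z'}}{\tau_{Z'}}\,,
  \label{eq:network}
\end{equation}
which we write as $\dd Y/\dd t=LY$. Here $\nu_{ZZ'}$ is the mean number
of fragments of charge $Z$ per fission of $Z'$, so that
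$\sum_Z\nu_{ZZ'}=2$. Neutron-induced, $\beta$-delayed and spontaneous
fission all contribute to $b_Z$. We neglect alpha decay while neutrons
are abundant.

We make three assumptions.

(i) The isotopic distribution within each element is fixed while neutrons
are abundant, so that $\tau_Z$, $b_Z$, $\nu_{ZZ'}$ and the mean mass
number $A_Z$ are constant. This is the classical waiting-point
approximation \cite{Seeger1965}. It is relaxed in
Appendix~\ref{sec:drift}.

(ii) The path ends in fission: $b_{Z_{\max}}=1$, and $b_Z<1$ otherwise.
No fragment is heavier than the lightest fissioning element $\ZF$. We
denote the lightest and heaviest fragments by $Z_\mathrm{l}$ and
$Z_\mathrm{h}$, and call $[Z_\mathrm{l},Z_{\max}]$ the \emph{cycle}. With
fission near $Z=95$ \cite{Mendoza2015}, the cycle has about 50 elements.

(iii) This phase ends, and freeze-out begins, when the heavy nuclei have
absorbed a fixed fraction $\Xh$ of the baryons, $A\cdot Y=\Xh$. The
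subsequent evolution is treated in Sec.~\ref{sec:final}.

The lifetimes $\tau_Z>0$ are arbitrary. So are the seeds $Y(0)\ge0$,
which may include elements lighter than the cycle, provided that
$0<A\cdot Y(0)\le\Xh$. For a given r-process path, the EOS, the stellar
masses and the neutrino transport enter only through the distribution of
$Y(0)$ over the ejected mass.

\section{Methods}
\label{sec:methods}

\subsection{Characteristic equation}

Let $LY=sY$ with $\Real s\ge0$. By Eq.~\eqref{eq:network}, the outflow
$Y_Z/\tau_Z$ of each element is its inflow divided by $1+s\tau_Z$. It
therefore vanishes below $Z_\mathrm{l}$. The inflow into $\ZF$ fixes all
flows above $\ZF$, then the fragment sources, and then all flows below
$\ZF$. Requiring these to return the same inflow into $\ZF$ shows that
$s$ is an eigenvalue if and only if
\begin{equation}
  F(s):=\sum_I g_I\prod_{Z\in I}\frac{1}{1+s\tau_Z}=1\,.
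  \label{eq:char}
\end{equation}
The sum runs over the intervals $I=[Z',Z'']$ from a fragment $Z'$ to its
parent $Z''$, with weights
\begin{equation}
  g_I=\nu_{Z'Z''}\,b_{Z''}\!\!\prod_{\ZF\le Z<Z''}\!\!(1-b_Z)\,,
  \qquad \sum_I g_I=2\,.
\end{equation}

On the positive real axis $F$ decreases from $2$ to $0$, so there is one
positive root $\alpha$, the growth rate. Since $F$ is a Laplace transform
of a positive measure, it is log-convex, and
\begin{equation}
  F\big((1-\gamma)\alpha\big)\le F(0)^{\gamma}F(\alpha)^{1-\gamma}
  =2^{\gamma}\,,\quad 0\le\gamma\le1\,.
  \label{eq:holder}
\end{equation}

The matrix $L$ is irreducible on the cycle, and lighter elements only add
the eigenvalues $-1/\tau_Z$. By the Perron--Frobenius theorem, $\alpha$
is simple and every other eigenvalue has a smaller real part. The right
eigenvector $\Ys$ is positive on the cycle and is the steady pattern. The
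left eigenvector $\ell$ is positive everywhere. We normalize them by
$A\cdot\Ys=\ell\cdot\Ys=1$, and write the other eigenvalues as
\begin{equation}
  s=\alpha(1+w)\,,\qquad w=-\gamma+i\omega\,,\qquad\gamma>0\,.
\end{equation}
We call a mode \emph{slow} if $\gamma\le1$. The smallest $\gamma$ in the
spectrum is the \emph{memory exponent} $\gamma_1$.

\subsection{Onset of freeze-out}

Set $x:=\alpha t$, $M:=L/\alpha-1$ and $y:=Y(0)/[\ell\cdot Y(0)]$. The
solution of Eq.~\eqref{eq:network} is
\begin{equation}
  Y=\Xh\,\eps\,e^{x}\,[\Ys+v(x)]\,,\quad v(x):=e^{xM}(y-\Ys)\,,
  \label{eq:solution}
\end{equation}
where $\ell\cdot v=0$ and
\begin{equation}
  \eps:=\ell\cdot Y(0)/\Xh\,,\qquad u:=-\ln\eps\,.
\end{equation}
Thus $y$ describes the shape of the seed distribution and $\eps$ its
amount. The seeds contain at most all the protons, so
\begin{equation}
  \eps\le\Ye/Y_\mathrm{c}\,,\qquad
  Y_\mathrm{c}:=\Xh\min_Z (Z/\ell_Z)\,.
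  \label{eq:epsye}
\end{equation}
If they contain all of them, then $\eps\propto\Ye$ at fixed $y$.

Define $\delta:=A\cdot v$ and $q:=v-\delta\,\Ys$. The time $\xf$ at which
freeze-out begins, and the pattern $P:=Y/\Xh$ at that time, satisfy
\begin{equation}
  \xf=u-\ln[1+\delta(\xf)]\,,\qquad
  P-\Ys=\frac{q(\xf)}{1+\delta(\xf)}\,.
  \label{eq:freeze}
\end{equation}
The stopping time depends on the composition, which makes the yields
nonlinear in the initial data. We measure deviations with the norm
$\|v\|:=\max_Z|v_Z|/N_Z$, where $N_Z=\Ys_Z$ on the cycle and $N_Z=1/A_Z$
below it. A bound on $\|P-\Ys\|$ is then a bound on the relative error of
every element of the cycle.

\section{Relaxation of the fission cycle}
\label{sec:relax}

\subsection{General fragment distributions}

Every interval $I$ contains $[Z_\mathrm{h},\ZF]$. Let $\cW$ be any
nonempty subset of this common range, for instance its slowest waiting
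points, and let $\cR$ be the rest of the cycle. Define
\begin{equation}
  f:=\frac{S}{S+\sum_{\cR}\tau_Z}\,,\qquad
  S:=\sum_{\cW}\frac{\tau_Z}{1+\alpha\tau_Z}\,,
\end{equation}
so that $f$ is essentially the share of $\cW$ in the total waiting time.
Set $\tilde f:=f/\max\{1,2(1-f)\}$, which equals $f$ when $f\ge1/2$.

\begin{result}
\label{res:general}
Let $\cW$ have at most $k$ elements, with $k\ge9$. For any lifetimes and
fission yields, every slow mode satisfies
\begin{align}
  \gamma&\ge\frac k2\log_2\!\Big[1+\Big(\frac{2\pi\tilde f}{k}\Big)^2\Big]\,,
  \label{eq:gengamma}\\
  |\omega|&\ge\Omega:=\frac{2\pi\tilde f}{\ln2}-\frac{\sqrt3}{2}\,.
  \label{eq:genomega}
\end{align}
\end{result}

\emph{Proof.} Since $\alpha$ is the only real root with $s\ge0$, we may
take $\omega>0$. Let $\sigma:=\Real s\in[0,\alpha)$ and
$\phi_Z:=\alpha\omega\tau_Z/(1+\sigma\tau_Z)$, so that
$1+s\tau_Z=(1+\sigma\tau_Z)(1+i\phi_Z)$. Denote by $\phi_\cW$ and
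$\phi_\cR$ the sums of $\phi_Z$ over the two sets.

We first use the phase of Eq.~\eqref{eq:char}. The term $I$ has argument
$-\sum_{Z\in I}\arctan\phi_Z$. All these sums lie in
$[\Theta,\Theta+\phi_\cR]$, where
$\Theta:=\sum_\cW\arctan\phi_Z\in(0,\phi_\cW]$. Suppose that
$\phi_\cW+\phi_\cR<2\pi$ and $\phi_\cR<\pi$. Then all terms lie in a
convex sector that misses the positive real axis, and their sum cannot be
$1$. So one of these two inequalities fails. The definition of $f$ gives
$\phi_\cR\le\phi_\cW(1-f)/f$, and in either case
\begin{equation}
  \phi_\cW\ge2\pi\tilde f\,.
  \label{eq:phase}
\end{equation}

We next use the modulus. Every term contains the factors of $\cW$, so
Eq.~\eqref{eq:holder} gives
$1=|F(s)|\le2^{\gamma}\prod_\cW(1+\phi_Z^2)^{-1/2}$, or
\begin{equation}
  \sum_\cW\ln(1+\phi_Z^2)\le2\gamma\ln2\le\ln4\,.
  \label{eq:modulus}
\end{equation}
In particular $\phi_Z\le\sqrt3$ on $\cW$.

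Let $\phi_0:=2\pi\tilde f/k<0.7$. We claim that $\ln(1+\phi^2)$ lies
above its tangent at $\phi_0$ on $[0,\sqrt3]$. The function is convex on
$[0,1]$ and concave on $[1,\sqrt3]$, so it suffices to check
$\phi=\sqrt3$. There the tangent increases with $\phi_0$, and at
$\phi_0=0.7$ it is below $1.37<\ln4$, which proves the claim. Pad $\cW$
with zeros to $k$ terms, sum the tangent inequality, and use
Eq.~\eqref{eq:phase}. The left side of Eq.~\eqref{eq:modulus} is then at
least $k\ln(1+\phi_0^2)$, which is Eq.~\eqref{eq:gengamma}.

Finally, Eq.~\eqref{eq:char} implies $\prod_\cW|1+s\tau_Z|\le2$ at every
root with $\Real s\ge0$, and each factor is at least $1$. At the slow
root this gives $\alpha\omega\tau_Z\le\sqrt3$ on $\cW$. At $s=\alpha$ it
gives $\sum_\cW\ln(1+\alpha\tau_Z)\le\ln2$. Using
$\xi\le(1+\xi/2)\ln(1+\xi)$ with $\xi=\alpha\tau_Z$, we find
\begin{equation}
  2\pi\tilde f\le\omega\sum_\cW\alpha\tau_Z
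  \le\Big(\omega+\frac{\sqrt3}{2}\Big)\ln2\,,
\end{equation}
which is Eq.~\eqref{eq:genomega}.\hfill$\square$

Hence $\gamma_1$ is at least the smaller of $1$ and the right side of
Eq.~\eqref{eq:gengamma}. If, say, 15 waiting points give $f=0.6$, then
$\gamma_1\ge0.66$, whatever the remaining nuclear input. If 10 give
$f=0.7$, there is no slow mode at all. For $f\ge1/2$ the bound behaves as
$2\pi^2f^2/(k\ln2)$ at large $k$, and Appendix~\ref{sec:sharp} shows that
this constant is optimal.

Rare fission channels need not be allowed to shrink the common range.
Terms of total weight $\vartheta$ change $F$ by at most $\vartheta$ for
$\Real s\ge0$. By Rouch\'e's theorem, adding them does not change the
number of roots to the right of any line $\Real s=\sigma\ge0$ on which
$|1-F|>\vartheta$.

\subsection{Symmetric fission}

Suppose now that only $Z_{\max}$ fissions and that both fragments belong
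to $Z_\mathrm{l}$. We can then take $\cW$ to be the whole cycle, so that
$f=1$ and $\Omega>8.19$. The worst case can be found exactly.

\begin{result}
\label{res:symmetric}
For symmetric fission and a cycle of at most $n\ge5$ elements with
arbitrary lifetimes, every slow mode satisfies
\begin{equation}
  \gamma\ge G_n:=\frac{1-\cos(2\pi/n)}{1-2^{-1/n}}\,.
  \label{eq:sharp}
\end{equation}
For $n\ge29$, where $G_n<1$, $\gamma_1=G_n$ holds if and only if there
are $n$ equal lifetimes. If the cycle has at most $100$ elements, there
is at most one conjugate pair of slow modes, and it is simple. If this
pair exists and the seeds lie in the cycle, then
\begin{equation}
  \frac{v_Z(x)}{\Ys_Z}=2\Real\big(B_Ze^{wx}\big)+O(e^{-x})\,,
  \quad|B_Z|\le8^{\gamma}\,.
  \label{eq:amplitude}
\end{equation}
\end{result}

\emph{Proof.} Put $a_Z:=\alpha\tau_Z/(1+\alpha\tau_Z)$, and pad with
zeros to $n$ terms. Since $1+s\tau_Z=(1+\alpha\tau_Z)(1+a_Zw)$, the
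equations $F(\alpha)=F(s)=1$ become
\begin{equation}
  \prod_Z(1-a_Z)=\frac12\,,\qquad\prod_Z(1+a_Zw)=1\,.
  \label{eq:products}
\end{equation}
For a slow mode with $\omega>0$, the factor $1+a_Zw$ has real part
$1-\gamma a_Z>0$ and argument $\theta_Z\in[0,\pi/2)$. The second equation
therefore says that $\sum\theta_Z=2\pi j$ for an integer $1\le j<n/4$,
and that
\begin{equation}
  \prod_Z(1-\gamma a_Z)=\prod_Z\cos\theta_Z\le\cos^n\frac{2\pi j}{n}\,,
  \label{eq:cos}
\end{equation}
where the inequality is the concavity of $\ln\cos$. Now write
$1-\gamma a_Z=(1-\gamma)+\gamma(1-a_Z)$. The geometric mean is
superadditive, so
\begin{equation}
  \prod_Z(1-\gamma a_Z)^{1/n}\ge1-\gamma+\gamma\,2^{-1/n}\,.
\end{equation}
Combining the last two relations gives
\begin{equation}
  \gamma\ge\frac{1-\cos(2\pi j/n)}{1-2^{-1/n}}\ge G_n\,.
  \label{eq:harmonics}
\end{equation}
Equality in Eq.~\eqref{eq:cos} forces all $\theta_Z$, and hence all
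lifetimes, to be equal. Conversely, equal lifetimes give
\begin{equation}
  w_j=\frac{e^{2\pi ij/n}-1}{1-2^{-1/n}}\,,\qquad j=1,\dots,n-1\,,
  \label{eq:equal}
\end{equation}
and $j=1$ attains the bound.

For $n=100$ and $j\ge2$, Eq.~\eqref{eq:harmonics} would give
$\gamma>1.14$, so only $j=1$ can be slow. The function
$\psi(w):=\sum\ln(1+a_Zw)$ has $\Real\psi'>0$ on the half-plane
$\Real w\ge-1$ and is therefore injective there. Thus $\psi(w)=2\pi i$
has at most one solution there, and it is simple.

It remains to bound the amplitude. By convexity it suffices to take seeds
in one element $Z_0$. The Laplace transform of $Y_Z$ is then a constant
times $[1-F(s)]^{-1}\prod'(1+s\tau_{Z'})^{-1}$, where the primed product
follows the cycle from $Z_0$ to $Z$. Dividing the residue at $s$ by that
at $\alpha$ gives
\begin{equation}
  B_Z=\frac{\psi'(0)}{\psi'(w)}\,{\prod}'\frac{1}{1+a_{Z'}w}\,.
\end{equation}
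Let $Q:=\prod(1-\gamma a_Z)^{-1}$. Since $1-\gamma a\ge(1-a)^\gamma$, we
have $Q\le2^\gamma$. The primed product has modulus at most $Q$. By
Eq.~\eqref{eq:cos}, each $\cos\theta_Z\ge1/Q$, so
\begin{equation}
  \Real\psi'(w)=\sum_Z\frac{a_Z\cos^2\theta_Z}{1-\gamma a_Z}
  \ge\frac{\psi'(0)}{Q^2}\,.
\end{equation}
Hence $|B_Z|\le Q^3\le8^\gamma$. All other modes have
$\gamma>1$.\hfill$\square$

The values $G_{28}=1.025$, $G_{50}=0.573$ and $G_{57}=0.502$ are worth
noting. A cycle of at most 28 elements has no slow mode, and one of at
most 57 has $\gamma_1>1/2$. Waiting points, which make the lifetimes
unequal, can only improve on the equal-rate exponent.

\section{r-process nucleosynthesis}
\label{sec:yields}

\subsection{Individual tracers}

Fix $0<\Gamma<\gamma_1$. The normalized seeds $y$ form a compact simplex.
By Eq.~\eqref{eq:solution} there are therefore constants, depending only
on the network and on $\Gamma$, such that for all seeds and all $x\ge0$
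\begin{gather}
  \|q\|\le K_0e^{-\Gamma x}\,,\qquad
  \|\dd q/\dd x\|\le K_1e^{-\Gamma x}\,,\nonumber\\
  |\delta|\le K_Ae^{-\Gamma x}\,.
  \label{eq:K}
\end{gather}
They can be read off from $e^{xM}$. One may take $\Gamma=\gamma_1$ if the
slowest eigenvalues are simple. Let
$h:=\max_Z\max\{A_Z/\ell_Z,\ell_Z/A_Z\}$.

\begin{result}
\label{res:tracer}
Every tracer with $\eps\le1$ satisfies
\begin{align}
  \|P-\Ys\|&\le hK_0\,(h\eps)^{\Gamma}\,,\label{eq:first}\\
  \|P-\Ys-q(u)\|&\le hK_A(K_0+K_1)\,(h\eps)^{2\Gamma}\,.
  \label{eq:second}
\end{align}
\end{result}

\emph{Proof.} The ratio $1+\delta=A\cdot Y/\ell\cdot Y$ is a weighted mean
of $A_Z/\ell_Z$, so it lies in $[1/h,h]$. By Eq.~\eqref{eq:freeze},
$|\xf-u|$ is at most $\ln h$, and also at most $h|\delta(\xf)|$. The
first of these bounds gives $e^{-\Gamma x}\le(h\eps)^\Gamma$ for all $x$
between $\xf$ and $u$, and Eq.~\eqref{eq:first} follows. For
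Eq.~\eqref{eq:second}, write
\begin{equation}
  P-\Ys-q(u)=-\frac{\delta(\xf)\,q(\xf)}{1+\delta(\xf)}+[q(\xf)-q(u)]\,.
\end{equation}
The two terms are bounded by $h|\delta(\xf)|(h\eps)^\Gamma$ times $K_0$
and $K_1$, respectively.\hfill$\square$

Together with Eq.~\eqref{eq:epsye}, this shows that the deviation from
the steady pattern is $O(\Ye^\Gamma)$, uniformly in the seeds. The decay
is a power law because the duration of the process grows only
logarithmically with the supply of neutrons per seed.

\subsection{Mass-integrated abundances}

Consider ejecta with $\eps\le1$ and an arbitrary distribution of seeds
$y$. Let $p(u|y)$ be the mass-weighted density of $u$ at given $y$. When
the seeds contain all the protons, this is the distribution of $-\ln\Ye$,
up to a shift. Suppose that $p$, extended by zero to $u<0$, has $m$
integrable derivatives in $u$, and define
\begin{equation}
  D_m:=\Big\langle\int|\partial_u^mp(u|y)|\,e^{-\Gamma u}\,\dd u\Big\rangle\,,
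\end{equation}
where the outer average is over $y$. For $m=1$ the integral may be read
as a weighted total variation, so histograms are allowed.

\begin{result}
\label{res:integrated}
Let $\Omega>0$ be given by Eq.~\eqref{eq:genomega}. There is a constant
$C$, depending only on the network, $\Gamma$ and $\Omega$, such that for
all ejecta and all $m\ge0$ for which $D_m$ is defined
\begin{equation}
  \|\langle P\rangle-\Ys\|\le
  C\Big[\frac{D_m}{\Omega^{m}}
  +\big\langle\eps^{\min\{1,2\Gamma\}}\big\rangle\Big]\,.
  \label{eq:integrated}
\end{equation}
\end{result}

\emph{Proof.} By Eq.~\eqref{eq:second} we may replace $P-\Ys$ with $q(u)$
at the cost of $C\langle\eps^{2\Gamma}\rangle$. Split $y-\Ys$ into its
slow spectral component $y_\mathrm{s}$ and the rest. The rest involves
only modes with $\gamma>1$, and contributes at most
$C\langle e^{-u}\rangle=C\langle\eps\rangle$.

On the slow subspace, the eigenvalues of $M$ have $\Real w<-\Gamma$ and,
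by Result~\ref{res:general}, $|w|>\Omega$. Choose a Jordan basis scaled
so that the off-diagonal entries are small. In its Euclidean norm,
$|e^{uM}|\le e^{-\Gamma u}$ and $|M^{-1}|\le1/\Omega$. Integrating by
parts $m$ times gives
\begin{equation}
  \int p\,e^{uM}y_\mathrm{s}\,\dd u
  =(-M)^{-m}\!\int(\partial_u^mp)\,e^{uM}y_\mathrm{s}\,\dd u\,.
\end{equation}
Since $y_\mathrm{s}$ is bounded and $q$ is a fixed linear function of
$v$, averaging over $y$ gives the first term of
Eq.~\eqref{eq:integrated}.\hfill$\square$

This is the quantitative form of the robustness found in
Ref.~\cite{Bovard2017}. Two mergers that share an r-process path differ
by at most the sum of their bounds, however different their $\Ye$
distributions are. For symmetric fission with at most 57 elements we may
take $\Gamma=1/2$ and $\Omega=8.19$, \emph{whatever the $\beta$-decay
rates}. The last term is then at most
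$\langle\Ye\rangle/Y_\mathrm{c}$, and the first is small when the
distribution is smooth on the scale $1/\Omega\simeq0.12$ in $\ln\Ye$. Any
ejecta excluded from the hypotheses change $\langle P\rangle$ at most in
proportion to their mass fraction.

\subsection{Residual dependence on the EOS}

We next identify what survives the integration. Suppose that the slowest
modes are a simple pair $w,\bar w$, as Result~\ref{res:symmetric}
guarantees for symmetric fission when a slow mode exists. Then
\begin{equation}
  v(x)=2\Real\big(\zeta Ve^{wx}\big)+O(e^{-\Gamma_2x})
\end{equation}
for some $\Gamma_2>\gamma_1$. Here $V$ is the eigenvector, and the
complex number $\zeta$ is linear in the seeds $y$. Put $d:=A\cdot V$ and
$c:=V-d\,\Ys$.

\begin{result}
\label{res:floor}
Uniformly in the seeds, as $\eps\to0$,
\begin{align}
  P-\Ys={}&2\Real\big[\zeta c\,\eps^{-w}\big]
  -2\Real\big[(1+w)\zeta^2d\,c\,\eps^{-2w}\big]\nonumber\\
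  &-2\Real\big[(1+w)\bar d\,c\big]\,|\zeta|^2\eps^{2\gamma_1}\nonumber\\
  &+O\big(\eps^{\min\{\Gamma_2,3\gamma_1\}}\big)\,.
  \label{eq:expansion}
\end{align}
\end{result}

\emph{Proof.} The functions $q$ and $\delta$, and all their derivatives,
are $O(e^{-\gamma_1x})$. Equation~\eqref{eq:freeze} gives
$\xf=u-\delta(u)+O(\eps^{2\gamma_1})$, and then
\begin{equation}
  P-\Ys=q(u)-\delta(u)\Big[q(u)+\frac{\dd q}{\dd x}(u)\Big]
  +O(\eps^{3\gamma_1})\,.
\end{equation}
Insert $q=2\Real(\zeta c\,e^{wu})$ and $\delta=2\Real(\zeta d\,e^{wu})$,
which hold up to $O(\eps^{\Gamma_2})$, and multiply out.\hfill$\square$

The first two terms oscillate in $\ln\eps$. The first repeats when $\eps$
changes by a factor $e^{2\pi/|\omega|}$, which is close to $2$ in the
example below. This is consistent with the successive minima at
$\Ye\simeq0.17$ and $0.09$ in Ref.~\cite{Beun2008}. If $\ln\eps$ is
Gaussian with width $\Delta$ at fixed $y$, and the tail with $\eps>1$ is
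negligible, then
\begin{equation}
  |\langle\eps^{-jw}\rangle|
  =\langle\eps^{j\gamma_1}\rangle\,e^{-j^2\omega^2\Delta^2/2}\,,
  \qquad j=1,2\,.
  \label{eq:gauss}
\end{equation}

The third term does not oscillate. It arises because the rate at which
neutrons are consumed fluctuates together with the abundances, so that
some phases of the cycle are more likely than others to be frozen in. Its
average is a fixed vector, set by nuclear physics, times the single
nonnegative number $\langle|\zeta|^2\eps^{2\gamma_1}\rangle$. When
$\Gamma_2>2\gamma_1$ and the oscillating terms are suppressed, this
number carries the leading dependence on the EOS and the binary. The
example of Sec.~\ref{sec:example} shows that the vector need not vanish.

\subsection{Final yields}
\label{sec:final}

The evolution after $\xf$ includes late captures, late fission and the
decay to stability, and is not described by Eq.~\eqref{eq:network}.
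Consider tracers that enter this phase at the same temperature and share
their later density history. Their yields at a fixed later time are
$\Phi(P)$, where $\Phi$ is the flow of the complete nonlinear network,
including neutron feedback and self-heating. If the rates are twice
continuously differentiable, so is $\Phi$, and Taylor's theorem gives
\begin{align}
  \langle\Phi(P)\rangle-\Phi(\Ys)={}&\Phi'(\Ys)\,(\langle P\rangle-\Ys)
  \nonumber\\&+O\big(\langle\|P-\Ys\|^2\rangle\big)\,.
\end{align}
By Eq.~\eqref{eq:first}, the last term is
$O(\langle\eps^{2\Gamma}\rangle)$. Equations~\eqref{eq:first} and
\eqref{eq:integrated} therefore hold for the final isotopic yields, with
$\Phi(\Ys)$ as the reference, the same exponents and new constants.
Groups of tracers with different histories must be treated separately,
each with its own $\Phi$.

\section{Constraints on abundance variations}
\label{sec:example}

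To see the size of these effects, we take the symmetric 50-element cycle
with the smallest memory exponent. It consists of $Z=n,\dots,2n-1$, with
$n=50$ and equal lifetimes $\tau$. The last $\beta$ decay is followed by
fission into two nuclei with $Z=n$. We set $A_Z=Z/0.35$ and $\Xh=1$, and
place all protons in seeds with $Z=n$.

Equation~\eqref{eq:equal} gives $w=-0.573+9.10\,i$, and the next pair has
$\gamma=2.28$. The eigenvector of eigenvalue $s$ is
$(1+s\tau)^{-(Z-n)}$, so that
\begin{equation}
  \frac{v_Z(x)}{\Ys_Z}=\sum_{j=1}^{n-1}e^{-2\pi ij(Z-n)/n}\,e^{w_jx}\,.
\end{equation}
We may therefore take $\zeta=1$ and $V_Z=\Ys_Ze^{-2\pi i(Z-n)/n}$.

Each step adds one unit of charge, and each fission adds one nucleus. For
an eigenvector with $Y_n=1$ this means $s\tau\sum ZY_Z=\sum Y_Z$ and
$s\tau\sum Y_Z=(1+s\tau)/2$. Hence
$\sum ZY_Z=(1+s\tau)/(2s^2\tau^2)$, from which
\begin{equation}
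  d=\frac{e^{2\pi i/n}}{(1+w)^2}\,,\qquad
  \eps=\frac{\Ye}{n^2\Ys_n}\simeq2.97\,\Ye\,.
\end{equation}
Since $|d|=0.012$, the ratio $|c_Z|/\Ys_Z$ is close to one. The
oscillation of a single tracer thus has relative amplitude
$2\eps^{0.573}$. The non-oscillating residual has relative amplitude
$2\eps^{2\gamma_1}/|1+w|=0.22\,\eps^{1.146}$.

\begin{table}[t]
\begin{tabular}{|c||ccc|}
\hline
median $\Ye$ & single tracer & \multicolumn{2}{c|}{mass-integrated}\\
 & & oscillating & residual\\
\hline
$0.08$ & $0.88$ & $1.2\times10^{-3}$ & $0.047$\\
$0.04$ & $0.59$ & $8\times10^{-4}$ & $0.021$\\
$0.02$ & $0.40$ & $5\times10^{-4}$ & $0.010$\\
\hline
\end{tabular}
\caption{Relative amplitude of the deviation from the steady pattern at
  the onset of freeze-out, for the slowest 50-element cycle. The single
  tracer has the median $\Ye$, and the integrated values use a Gaussian
  in $\ln\Ye$ of width $\Delta=0.4$. The entries are the first and third
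  terms of Eq.~\eqref{eq:expansion}. They are leading-order values, not
  upper bounds.}
\label{tab:example}
\end{table}

Table~\ref{tab:example} lists these amplitudes. The width $\Delta=0.4$
is modest compared with the order of magnitude in $\Ye$ spanned by the
ejecta of Ref.~\cite{Bovard2017}. In this cycle, fission alone leaves
deviations of $40\%$ even at $\Ye=0.02$. It is the integration over the
ejecta that brings them down to a few percent.

\section{Conclusions}
\label{sec:conclusions}

We have turned the robustness of the r-process in BNS ejecta, so far
inferred from sets of simulations, into error bounds within the
waiting-point description of fission cycling.

There are three main findings. First, the initial conditions are
forgotten as a power of $\Ye$. For symmetric fission the exponent has a
sharp lower bound that depends only on the number of elements in the
cycle. For general fission yields an asymptotically sharp bound needs
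only two numbers, $k$ and $f$.

Second, the slow modes oscillate in $\ln\Ye$ with a frequency that is
bounded below in the same terms. Smooth, broad $\Ye$ distributions
therefore suppress them, whichever EOS and binary produced the ejecta.

Third, the exhaustion of the neutrons leaves a second-order residual of
fixed shape. Where it dominates, the yields of different mergers should
differ along one direction in abundance space. This can be tested with
existing network codes.

These statements have limits. The exponents and frequencies are bounded
independently of the individual rates, but the prefactors $K_i$ and $C$
and the pattern $\Ys$ are not. The bounds remove the dependence on the
seeds and on the neutron richness, but not the dependence on the
r-process path or on the freeze-out history, which can be substantial
\cite{Kuske2025}. They say nothing about matter that never approaches
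fission or that expands too fast to use up its neutrons, and nothing
about the amount of ejected mass. Extending them to paths that change
within one cycle remains open.

\appendix

\section{Time-dependent conditions}
\label{sec:drift}

If its coefficients are defined as abundance-weighted means over
isotopes, Eq.~\eqref{eq:network} does not need assumption (i), but $L$
then depends on time. The bounds of Sec.~\ref{sec:relax} apply at each
instant, and we show that the exponent survives a slow drift. The
argument is the standard one for slowly varying systems
\cite{Desoer1969}.

Let $x:=\int\alpha\,\dd t$ and let a prime denote $\dd/\dd x$. Suppose
that $M(x)=L/\alpha-1$ stays in a compact set of networks with the same
cycle, on which $\gamma_1>\Gamma$ for some $\Gamma<1$. Suppose also that
$|M'|\le\eta$ and that the $A_Z$ stay between positive constants. A
common rescaling of all rates does not contribute to $\eta$. Here we
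normalize $\sum\Ys_Z=\ell\cdot\Ys=1$, which changes $\eps$ by a bounded
factor, and put $\hat Y:=Y/(\ell\cdot Y)$. We claim that, for $\eps\le1$,
at the onset of freeze-out
\begin{equation}
  |\hat Y-\Ys|\le C(\eps^{\Gamma}+\eta)\,,
  \label{eq:drift}
\end{equation}
where $\Ys$ is the instantaneous steady pattern.

The vector $\hat Y$ is bounded, and both $\ell'$ and $(\Ys)'$ are
$O(\eta)$ because the dominant eigenvalue is simple. With
$v:=\hat Y-\Ys$, it follows that
\begin{equation}
  [\ln(\ell\cdot Y)]'=1+O(\eta)\,,\qquad v'=Nv+O(\eta)\,,
\end{equation}
where $N:=M-\Ys\ell^{T}$ and we used $\ell\cdot v=0$. The eigenvalues of
$N$ are $-1$ and the $w$. Their real parts are uniformly below
$-\Gamma_+$ for some $\Gamma_+>\Gamma$. Let $H$ solve
\begin{equation}
  (N+\Gamma_+)^TH+H(N+\Gamma_+)=-1\,.
\end{equation}
Then $H$ is uniformly bounded and positive definite, and $H'=O(\eta)$.
Since $v$ is bounded, $E:=v^THv$ obeys
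$E'\le-2\Gamma_+E+C\eta\sqrt E$. Therefore
$|v|\le C(e^{-\Gamma_+x}+\eta)$.

At the onset of freeze-out $\ell\cdot Y$ is comparable to $\Xh$, so
$\ln(1/\eps)\le(1+C\eta)\xf+C$. If $1+C\eta\le\Gamma_+/\Gamma$, this
gives Eq.~\eqref{eq:drift}. Otherwise $\eta$ is bounded below, and
Eq.~\eqref{eq:drift} holds because $v$ is bounded.

\section{Sharpness of the general bound}
\label{sec:sharp}

Fix $1/2\le f_0<1$; the case $f_0=1$ is covered by
Result~\ref{res:symmetric}. Take a symmetric cycle in which $\cW$ has $k$
lifetimes $f_0/k$ and $\cR$ has $k^2$ lifetimes $(1-f_0)/k^2$. Then
$f=f_0+O(1/k)$. For bounded $s$,
\begin{equation}
  \ln F(s)=\ln2-s+\frac{f_0^2s^2}{2k}+O(k^{-2})\,.
\end{equation}
With $z_j:=\ln2+2\pi ij$, the implicit function theorem gives the roots
$s_j=z_j+f_0^2z_j^2/(2k)+O(k^{-2})$, with $s_0=\alpha$. The root $s_1$
therefore has
\begin{equation}
  \gamma=\frac{s_0-\Real s_1}{s_0}=\frac{2\pi^2f_0^2}{k\ln2}+O(k^{-2})\,,
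\end{equation}
and its ratio to the bound \eqref{eq:gengamma} tends to one as
$k\to\infty$.

\end{document}
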